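\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\BM}{\mathcal{BM}_{s,t}(n)}
\newcommand{\BS}{\mathcal{BS}_{s,t}(n)}
\newcommand{\BX}{\mathcal{BX}_{s,t}(n)}

\begin{document}
\title{\bf\Large A short proof of the generalized Erd\H{o}s--Rademacher theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s>t\ge 1$. For large $n$, Liu and Mubayi, and independently Balogh and Clemen, found the least number of triangles in an $n$-vertex graph with $\fl{n^2/4}+t$ edges whose triangles cannot be covered by fewer than $s$ vertices. We give a short proof of the exact formula and determine all extremal graphs. The proof is self-contained, needs no computer, and works for $n\ge 6s(s+1)$. A few more lines extend it to $n\ge 20s$.
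\end{abstract}

\section{Introduction}
By Mantel's theorem \cite{M07}, an $n$-vertex graph with more than $t_2(n)=\fl{n^2/4}$ edges has a triangle. Rademacher proved that it has at least $\fl{n/2}$ of them. Erd\H{o}s \cite{E62} showed that $t_2(n)+t$ edges force $t\fl{n/2}$ triangles when $t/n$ is small, and Lov\'asz and Simonovits \cite{LS83} obtained this for every $t<n/2$.

We write $e(G)$ and $N_3(G)$ for the numbers of edges and triangles of a graph $G$, and $\tau_3(G)$ for the least size of a vertex set meeting all its triangles. Xiao and Katona \cite{XK21} asked how small $N_3(G)$ can be if $e(G)=t_2(n)+t$ and $\tau_3(G)\ge s>t$, and solved the case $(s,t)=(2,1)$.

Two solutions for fixed $s,t$ and large $n$ are known. Liu and Mubayi \cite{LM22} gave an exact formula and described the extremal graphs outside a finite list of pairs $(s,t)$. They use the removal lemma, the Erd\H{o}s--Simonovits stability theorem and a cleaning argument, followed by an optimization that is done by computer for $s\le 19$. Balogh and Clemen \cite{BC23} have a shorter argument, based on a stability--supersaturation theorem from \cite{BBCLMS} and on switching edges. They express the answer as a minimum over two one-parameter families of graphs, and do not evaluate this minimum or characterize equality.

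Here we prove the full theorem of Liu and Mubayi by direct counting. The outline is common to \cite{BC23,LM22}: find a bipartition whose inside edges form a matching of size $s$, and then count triangles in two cases. As in \cite{BC23}, we begin with a bipartition that has $O(s)$ inside edges. We get it from an averaging argument of Sudakov \cite{S07}, which for triangle-free graphs goes back to Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}. Li, Feng and Peng \cite{LFP} used the same averaging for an asymptotic spectral version of the theorem. A single inequality then produces the matching, with no cleaning or switching. The main new point is the factorization \eqref{eq:factor}. It replaces the calculus and the computer search of \cite{LM22}, and it displays every case of equality.

\subsection{Triangles}
Let $s>t\ge1$. Given a graph $G$ on $n$ vertices and a partition $V(G)=V_1\cup V_2$, always labelled so that $|V_1|\ge|V_2|$, put $d=|V_1|-|V_2|$. Let $B$ be the set of edges inside the parts, and let $M$ be the set of non-adjacent pairs with one end in each part. Since $d\equiv n \pmod 2$, we have $|V_1||V_2|=t_2(n)-\fl{d^2/4}$. Thus $e(G)=t_2(n)+t$ is equivalent to
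\begin{equation}\label{eq:edges}
|B|=t+\fl{d^2/4}+|M|.
\end{equation}

Let $R$ be the largest integer with $R\equiv n\pmod 2$ and $\fl{R^2/4}\le s-t$, and define
\[
m_{s,t}=s-t-\fl{R^2/4},\qquad n^-_{s,t}=\frac{n-R}{2}.
\]
Equivalently, as in \cite{LM22}, $m_{s,t}$ is the least integer $m\ge0$ for which $4(s-t-m)+n^2-4t_2(n)$ is a square, and this square is $R^2$. Because $\fl{(R+2)^2/4}=\fl{R^2/4}+R+1$, the maximality of $R$ and the assumption $s>t$ give
\begin{equation}\label{eq:R}
0\le m_{s,t}\le R\qquad\text{and}\qquad R\ge1.
\end{equation}

We need three families. Each consists of the $n$-vertex graphs with $t_2(n)+t$ edges that have a partition in which $B$ is a matching of size $s$, the graph $B\cup M$ is triangle-free, and the following holds.
\begin{itemize}
\item $\BM$: $d=R$, all of $B$ lies in $V_1$, and each pair in $M$ has an end covered by $B$.
\item $\BS$: $d=R$, exactly one edge of $B$ lies in $V_2$, and each pair in $M$ has both ends covered by $B$.
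\item $\BX$: $d\le1$, each part contains an edge of $B$, exactly one edge of $B$ lies in $V_2$ if $d=1$, and each pair in $M$ has both ends covered by $B$.
\end{itemize}
By \eqref{eq:edges}, $|M|=m_{s,t}$ in the first two families, which are those of \cite{LM22}. The third has $|M|=s-t$ and contains the construction of Xiao and Katona \cite{XK21}.

\begin{fact}\label{fact}
Let $n\ge 8s$. The three families are nonempty, and all their members have $\tau_3=s$. If $R\ge2$, then no member of $\BX$ is isomorphic to a member of $\BM\cup\BS$.
\end{fact}

\begin{thm}\label{thm:main}
Let $s>t\ge1$ and $n\ge 6s(s+1)$. Every $n$-vertex graph $G$ with $t_2(n)+t$ edges and $\tau_3(G)\ge s$ satisfies
\[
N_3(G)\ge s\cdot n^-_{s,t}-m_{s,t}.
\]
Equality holds if and only if
\begin{enumerate}
\item[\rm(a)] $G\in\BM$, or
\item[\rm(b)] $m_{s,t}=R$ and $G\in\BS$, or
\item[\rm(c)] $t=1$, $R\in\{2,3\}$ and $G\in\BX$.
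\end{enumerate}
\end{thm}

By Fact \ref{fact}, the bound is always attained, and extremal graphs outside $\BM\cup\BS$ exist exactly when $t=1$ and $R\in\{2,3\}$. This means that
\begin{align*}
&(s,t)\in\{(2,1),(3,1),(4,1)\}\text{ and $n$ is even, or}\\
&(s,t)\in\{(3,1),(4,1),(5,1),(6,1)\}\text{ and $n$ is odd.}
\end{align*}
Theorem 1.4 in the arXiv version of \cite{LM22} has the same list, except that $(3,2)$ appears in place of $(3,1)$ for odd $n$. This seems to be a misprint, and the correction is needed. For odd $n$ and $(s,t)=(3,1)$, the members of $\BX$ have $2\cdot\frac{n-1}{2}+\frac{n+1}{2}-4=3\cdot\frac{n-3}{2}$ triangles, which is the minimum.

\section{Proofs}
\subsection{Lemmas}
The first lemma is a special case of \cite[Lemma 2.3]{S07}. We include its proof.

\begin{lemma}\label{lem:cut}
An $n$-vertex graph $G$ with $e(G)\ge n^2/4$ has a partition with $|B|\le 6N_3(G)/n$.
\end{lemma}
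\begin{proof}
Each vertex $v$ defines a partition into its neighborhood and the remaining vertices. An edge $xy$ lies inside a part when $v$ is adjacent to both or neither of $x,y$. If $xy$ is in $c(xy)$ triangles, this happens for exactly $n-\deg x-\deg y+2c(xy)$ vertices $v$. So the sum of $|B|$ over the $n$ partitions is
\[
n\,e(G)-\sum_x(\deg x)^2+6N_3(G)\le 6N_3(G),
\]
since $\sum_x(\deg x)^2\ge 4e(G)^2/n\ge n\,e(G)$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $G$ be as in Theorem \ref{thm:main}, and suppose that $N_3(G)\le s\cdot n^-_{s,t}$. Then $G$ has a partition in which $B$ is a matching of size $s$.
\end{lemma}
\begin{proof}
As $N_3(G)\le sn/2$, Lemma \ref{lem:cut} gives a partition with $|B|\le 3s$. Each edge of $B$ forms a triangle with at least $|V_2|-|M|$ vertices of the other part. From $d/2<1+\fl{d^2/4}$ and \eqref{eq:edges} we get
\begin{equation}\label{eq:book}
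|V_2|-|M|=n/2-d/2-|M|>n/2-|B|.
\end{equation}
If $|B|\ge s+1$, then $N_3(G)>(s+1)(n/2-3s)\ge sn/2$, which is impossible. Hence $|B|\le s$. Every triangle contains an edge of $B$, so no $s-1$ vertices meet all edges of $B$. Therefore $B$ consists of $s$ disjoint edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $N=s\cdot n^-_{s,t}-m_{s,t}$. Consider a partition of $G$ in which $B$ is a matching of size $s$. If $N_3(G)\le N$, one exists by Lemma \ref{lem:matching}, and the graphs in (a)--(c) have one by definition. So it suffices to prove the bound and decide equality in this situation.

Let $m=|M|$. By \eqref{eq:edges}, $s=t+\fl{d^2/4}+m$. In particular $s>m$, and $R=d+2i$ for some integer $i\ge0$. Then
\begin{equation}\label{eq:i}
|V_2|=n^-_{s,t}+i\qquad\text{and}\qquad m=m_{s,t}+\frac{R^2-d^2}{4}=m_{s,t}+i(d+i).
\end{equation}

Following \cite{LM22}, call an edge of $B$ together with a vertex of the other part a \emph{potential triangle}. As $B$ is a matching, the triangles of $G$ are exactly the potential triangles that contain no pair from $M$. A pair in $M$ lies in one potential triangle for each of its ends covered by $B$. Some potential triangle contains two pairs from $M$ if and only if $B\cup M$ has a triangle.

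\medskip
\noindent\textbf{Case 1:} $B$ lies in one part.

There are at least $s|V_2|$ potential triangles, and each pair in $M$ lies in at most one. By \eqref{eq:i},
\[
N_3(G)\ge s|V_2|-m=N+i(s-d-i).
\]
If $i\ge1$, then $s>m\ge d+i$, and so $N_3(G)>N$. If $i=0$, then $N_3(G)\ge N$ and $d=R\ge 1$. Equality then holds exactly when $B$ lies in $V_1$, every pair in $M$ lies in a potential triangle, and no two lie in the same one. This is (a).

\medskip
\noindent\textbf{Case 2:} both parts contain an edge of $B$.

Let $s_2\ge1$ be the number of edges of $B$ in $V_2$. There are $s|V_2|+s_2d$ potential triangles, and each pair in $M$ lies in at most two. Hence
\begin{equation}\label{eq:count}
N_3(G)\ge s|V_2|+d-2m,
\end{equation}
with equality exactly when $(s_2-1)d=0$, every pair in $M$ has both ends covered by $B$, and $B\cup M$ is triangle-free. By \eqref{eq:i}, the right side of \eqref{eq:count} exceeds $N$ by
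\begin{equation}\label{eq:factor}
si+d-m-i(d+i)=i\,(s-m-1)+(i-1)(m-d-i).
\end{equation}
The first product on the right is nonnegative, as $s>m$. So is the second. For $i=0$ it equals $R-m_{s,t}$, which is nonnegative by \eqref{eq:R}. For $i=1$ it vanishes. For $i\ge2$ it is positive, because $m\ge i(d+i)>d+i$. This proves $N_3(G)\ge N$.

Moreover, \eqref{eq:factor} is zero in exactly two situations. The first is $i=0$ and $m_{s,t}=R$, where $d=R\ge 1$. The second is $i=1$ and $s=m+1$, which by \eqref{eq:edges} says that $t=1$, $d\le1$ and $R=d+2$. Together with the conditions for equality in \eqref{eq:count}, these are (b) and (c) respectively. \qed

\subsection{Proof of Fact \ref{fact}}
Take the value of $d$ prescribed for the family, and let $m=s-t-\fl{d^2/4}$. Then $0\le m\le s-1$ and, as in \eqref{eq:book}, $|V_2|-m>n/2-s\ge 3s$. Start with the complete bipartite graph with parts $V_1,V_2$ and add disjoint edges $u_1v_1,\dots,u_sv_s$. Put all of them in $V_1$ for $\BM$, and all but $u_sv_s$, which goes in $V_2$, for the other two families. Delete $u_1w,\dots,u_mw$, where $w\in V_2$ is arbitrary for $\BM$ and $w=u_s$ otherwise. The result belongs to the family.

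In any member of any of the families, each edge of $B$ forms a triangle with more than $3s$ vertices. So we can greedily choose $s$ disjoint triangles. One end from each edge of $B$ covers all triangles, and hence $\tau_3=s$.

Finally, let $R\ge2$. In a member of $\BX$, only the $2s$ vertices covered by $B$ can have degree below $\fl{n/2}$. In a member of $\BM\cup\BS$, the part $V_1$ has more than $2s$ uncovered vertices, and their degrees are at most $n^-_{s,t}<\fl{n/2}$. \qed

\section{Concluding remarks}
Liu and Mubayi \cite{LM22} state without proof that their theorem persists while $s\sqrt{s-t}/n$ is small, and Balogh and Clemen \cite{BC23} remark that their argument allows $s$ to be linear in $n$. In fact, \emph{Theorem \ref{thm:main} holds for all $n\ge20s$}. The size of $n$ mattered only for excluding $|B|=s+j$ with $j\ge1$ in Lemma \ref{lem:matching}, where $|B|\le 3s$. This can also be done as follows.

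A pair $uv\in M$ meets at most $j+2$ edges of $B$. Otherwise $u$, $v$ and one end of each remaining edge of $B$ would cover all triangles with at most $s-1$ vertices. So $uv$ lies in at most $j+2\le 3j$ potential triangles. Next, $\fl{(R+2j+2)^2/4}\ge\fl{(R+2)^2/4}+j>s-t+j$. Hence \eqref{eq:edges} gives $d\le R+2j$, that is, $|V_2|\ge n^-_{s,t}-j$. Finally, \eqref{eq:book} and $|M|<|B|\le 3s$ give $|V_2|-3|M|>n/2-9s\ge s$. Therefore
\[
N_3(G)\ge(s+j)|V_2|-3j|M|\ge s\cdot n^-_{s,t}+j\bigl(|V_2|-3|M|-s\bigr)>s\cdot n^-_{s,t},
\]
contrary to the hypothesis of the lemma. We have not tried to optimize the constant $20$.

The papers \cite{BC23,LM22} also have results on larger cliques, and \cite{LM22} has one on color-critical graphs. We have not treated those here.

\end{document}
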